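\documentclass{amsart}
\usepackage{hyperref}
\hypersetup{colorlinks = true, linkcolor = black, citecolor = black}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\tr}{tr}

\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Volume estimates for tubes with optimal exponent]{Volume estimates for tubes using integral curvature bounds with optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Heintze--Karcher inequality for tubes around a closed submanifold $\Sigma^m\subset M^n$ to $L^p$ bounds on the $m$-Ricci curvature for every $p>\max\{n/2,n-m\}$, and we show that this range is optimal for all $n\geq 3$ and all $m$. The mean curvature of $\Sigma$ and the comparison constant are arbitrary, the leading term is exactly that of Heintze and Karcher, and the error is linear in the curvature norm. This improves a theorem of Y.~K. Chahine \cite{C20}, which treats minimal submanifolds using the $k$-Ricci curvature, $k=\min\{m,n-m-1\}$, and $p>n-k$. We also obtain a relative volume comparison, a version of Cheeger's lemma, and Willmore type inequalities.
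\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma^m$ be a closed embedded submanifold of a complete connected Riemannian manifold $M^n$, and let $T(\Sigma,r)=\{x: d(x,\Sigma)\leq r\}$. We estimate how far the volume of this tube can exceed the bound of Heintze and Karcher \cite{HK78} when the curvature of $M$ is controlled only in $L^p$ (Theorem \ref{thm:main}). We also determine the exponents $p$ for which such an estimate is possible (Theorem \ref{thm:sharp}).

The relevant curvatures are the $k$-Ricci curvatures. For a unit vector $u\in T_xM$ and a subspace $\mathcal V\subset u^\perp$ with orthonormal basis $e_1,\dots,e_k$, put
$$Ric_k(u,\mathcal V)=\sum_{i=1}^k\langle R(e_i,u)u,e_i\rangle,\qquad \rho_k(x)=\frac1k\min_{u,\mathcal V}Ric_k(u,\mathcal V).$$
With this normalization, averaging gives $\rho_1\leq\rho_2\leq\dots\leq\rho_{n-1}$. A lower bound on $\rho_k$ thus weakens from a sectional curvature bound to a Ricci curvature bound as $k$ increases. Writing $f_\pm=\max\{\pm f,0\}$, we measure the failure of $Ric_k\geq kH$ by the function $(\rho_k-H)_-$. The $L^p$ norms on $M$ and on $T(\Sigma,r)$ are denoted by $\norm{\cdot}_p$ and $\norm{\cdot}_{p,r}$.

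Let $\sn_H$ solve $f''+Hf=0$ with $f(0)=0$, $f'(0)=1$, and let $\cs_H=\sn_H'$. For $\lambda\in\mathbb R$ put
$$\cA_{H,\lambda}(t)=(\cs_H(t)+\lambda\sn_H(t))^m\sn_H(t)^{n-m-1}$$
up to the first positive zero of $\cs_H+\lambda\sn_H$, and $\cA_{H,\lambda}=0$ from then on. The Heintze--Karcher bound is
$$V_H(\Sigma,r)=\int_{\hat\nu}\int_0^r\cA_{H,\langle\eta,\xi\rangle}(t)\,dt\,d\xi,$$
where $\hat\nu$ is the unit normal bundle and $\eta$ is the normalized mean curvature vector, with the sign fixed in Section \ref{sec:prelim}. The inequality $\vol(T(\Sigma,r))\leq V_H(\Sigma,r)$ was proved in \cite{HK78} when $\rho_1\geq H$, and for hypersurfaces when $\rho_{n-1}\geq H$. Chahine \cite{C20} showed that $\rho_k\geq H$ suffices with $k=\min\{m,n-m-1\}$, and Pan and Yi \cite{PY26} recently reduced the hypothesis to $\rho_m\geq H$. Kwong, Lee and Ricci \cite{KLR26} gave a refinement which retains integrals of the curvature along each normal geodesic.

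Less is known in terms of $L^p$ norms. Gallot \cite{G88} and Petersen--Wei \cite{PW97} estimated tubes around hypersurfaces and geodesic balls for $p>n/2$. Further results for hypersurfaces are due to Petersen--Sprouse \cite{PS98} in the case of constant mean curvature and to Lee \cite{L25} in the mean convex case. Petersen, Shteingold and Wei \cite{PSW97} treated closed geodesics for $p>n-1$. For general $0<m<n-1$ the best result we know of is \cite[Theorem 1.1]{C20}. It bounds $\vol(T(\Sigma,r))$ in terms of $r$, $\vol(\Sigma)$ and $\norm{(\rho_k-H)_-}_p$ under the assumptions
\begin{equation}\label{eq:old}
\Sigma\text{ is minimal},\qquad H\leq0,\qquad k=\min\{m,n-m-1\},\qquad p>n-k.
\end{equation}

In Section \ref{sec:volume} we remove the first two assumptions and weaken the other two.

\begin{theorem}\label{thm:main}
Let $0<m<n$ and $\max\{n/2,n-m\}<p<\infty$. There is a constant $C=C(n,m,p)$ such that for every closed submanifold $\Sigma^m$ of a complete Riemannian manifold $M^n$, every $H\in\mathbb R$ and every $r>0$,
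\begin{equation}\label{eq:main}
\vol(T(\Sigma,r))^{1/p}\leq V_H(\Sigma,r)^{1/p}+C\,\omega_H(r)\,\norm{(\rho_m-H)_-}_{p,r},
\end{equation}
where $\omega_0(r)=r^2$ and, for $H\neq 0$,
$$\omega_H(r)=\min\{r^2,|H|^{-1}\}\,e^{(n-1)\sqrt{H_-}\,r/p}.$$
\end{theorem}

\begin{remark}
For $m<n/2$ the curvature and the range of $p$ are those of \eqref{eq:old}. For $m\geq n/2$ we replace $\rho_{n-m-1}$ by $\rho_m$ and $p>m+1$ by $p>n/2$. For example, in codimension two with $n\geq4$, a sectional curvature bound with $p>n-1$ is replaced by an $(n-2)$-Ricci bound with $p>n/2$. The constant $C$ does not depend on $\Sigma$, and $V_H(\Sigma,r)$ is controlled by $\vol(\Sigma)$ and $\int_\Sigma|\eta|^m$.
\end{remark}

\begin{remark}
When $\rho_m\geq H$, \eqref{eq:main} is the sharp inequality of \cite{HK78,PY26}. The linear dependence on the norm is also best possible. Indeed, for an equator $\mathbb S^m\subset\mathbb S^n$ with $r=\pi$ and $H=1+\epsilon$ we have $V_H=(1+\epsilon)^{-(n-m)/2}\vol(\mathbb S^n)$, while the norm equals $\epsilon\vol(\mathbb S^n)^{1/p}$. By comparison, the bound in \cite{C20} contains the norm to the power $1-\frac1{n-m-1}+\frac1p<1$, and it does not reduce to $V_H$ when $H<0$.
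\end{remark}

The range of $p$ cannot be enlarged, even for totally geodesic submanifolds and even if all sectional curvatures are used.

\begin{theorem}\label{thm:sharp}
Let $n\geq3$, $0<m<n$ and $1\leq p\leq\max\{n/2,n-m\}$. There are metrics $g_i$ on the $n$-torus, with diameters bounded above and volumes bounded away from zero, and $m$-spheres $\Sigma_i$ which are totally geodesic for $g_i$, such that
$$\norm{(\rho_1)_-}_p\to0\qquad\text{and}\qquad\vol(\Sigma_i)\to0.$$
In particular, for such $p$ and any $H\leq0$ there is no constant for which \eqref{eq:main} holds.
\end{theorem}

\begin{remark}
We do not claim that the index of $\rho_m$ is optimal for every pair $(n,m)$. It cannot always be raised: as noted in \cite{PY26}, the Eguchi--Hanson $4$-manifold is Ricci flat, has Euclidean volume growth, and contains a totally geodesic $2$-sphere.
\end{remark}

Our first application is a version of Cheeger's lemma which extends \cite[Theorem 1.2]{PSW97} and \cite[Corollary 1.4]{C20}. By Theorem \ref{thm:sharp} its range of exponents is optimal for $n\geq3$.

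\begin{corollary}\label{cor:cheeger}
Let $n,m,p$ be as in Theorem \ref{thm:main}, and let $H\leq0$ and $D>0$. There are $\epsilon,\delta>0$ depending only on $n,m,p$ and $HD^2$ with the following property. If $M^n$ is closed and
$$\diam(M)\leq D,\qquad D^2\norm{(\rho_m-H)_-}_p\leq\epsilon\vol(M)^{1/p},$$
then every closed submanifold $\Sigma^m\subset M$ satisfies
$$\int_\Sigma(1+D|\eta|)^m\geq\delta\,\frac{\vol(M)}{D^{n-m}}.$$
\end{corollary}

When $H\neq0$ the growth of $\omega_H$ allows us to let $r\to\infty$, which gives two inequalities of Willmore type. The first extends \cite[Theorem 2.2]{HK78} to integral bounds. The second may be compared with \cite[Theorem 1.3]{L25}, which concerns the exterior of a mean convex hypersurface and has an error term depending on the maximum of the mean curvature.

\begin{corollary}\label{cor:willmore}
In the setting of Theorem \ref{thm:main} there is $C=C(n,m,p)$ such that
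$$\vol(M)^{1/p}\leq\left(\frac{\vol(\mathbb S^n)}{\vol(\mathbb S^m)}\int_\Sigma(1+|\eta|^2)^{m/2}\right)^{1/p}+C\norm{(\rho_m-1)_-}_p$$
and
$$\limsup_{r\to\infty}\left(\frac{\vol(T(\Sigma,r))}{\int_0^r\sinh^{n-1}t\,dt}\right)^{1/p}\leq\left(\int_{\hat\nu}(1+\langle\eta,\xi\rangle)_+^m\,d\xi\right)^{1/p}+C\norm{(\rho_m+1)_-}_p.$$
\end{corollary}

For minimal submanifolds we also prove an analogue of the relative volume comparison of \cite{PW97}, with an explicit constant. Put $\theta=\min\{2p-n,\,p-n+m\}$ and
\begin{equation}\label{eq:C0}
C_0=\frac{2(n-1)}{p}\left(\frac{p-1}{\theta}\right)^{1-\frac1p}\int_0^1x^{1-\frac np}(1-x^2)^{\frac{n-1}{2p}-1}dx.
\end{equation}
Our hypothesis on $p$ says precisely that $\theta>0$, and it makes the integral finite.

\begin{theorem}[Relative Volume Comparison]\label{thm:relative}
In the setting of Theorem \ref{thm:main}, suppose that $\Sigma$ is minimal and $H\leq0$. Then for $0<r\leq R$,
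$$\left(\frac{\vol(T(\Sigma,R))}{V_H(\Sigma,R)}\right)^{1/p}-\left(\frac{\vol(T(\Sigma,r))}{V_H(\Sigma,r)}\right)^{1/p}\leq C_0\,\omega_H(R)\,\frac{\norm{(\rho_m-H)_-}_{p,R}}{V_H(\Sigma,R)^{1/p}}.$$
\end{theorem}

The proofs build on several earlier ideas. The splitting of the mean curvature of the tube into two partial traces comes from \cite{C20}. The idea of estimating a product of two solutions of Riccati inequalities comes from \cite[Lemma 3.1]{PSW97} and \cite[Lemma 5.2]{C20}. Working with the excess over the model solution follows \cite{PW97}, and the treatment of long geodesics when $H>0$ is modelled on the work of Aubry \cite{A07} on geodesic spheres.

What we add is the following. We first replace the partial traces by two solutions of a single scalar Riccati equation. These solutions are ordered, and the ordering lets us keep their exact multiplicities in the product estimate, which gives the optimal exponent. A separate argument then recovers the exact model density for negative mean curvature and for $H>0$, where the product estimate does not apply.

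Section \ref{sec:prelim} fixes notation. In Section \ref{sec:comparison} we reduce the problem to a scalar Jacobi equation, which is analyzed in Section \ref{sec:scalar}. The volume estimates and their corollaries are proved in Section \ref{sec:volume}, and the examples are constructed in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell=n-m-1$. Until Section \ref{sec:examples} we assume $\theta>0$, so that in particular $p>1$, and $C$ denotes constants depending only on $n,m,p$.

\subsection{Polar volume density and the shape operator}
We recall some standard facts; see \cite{G04} or \cite[Section 2]{C20}. For $\xi\in\hat\nu$ based at $x$, let $S_\xi=(\nabla\xi)^\top$ be the Weingarten map, and define $\eta$ by $m\langle\eta,\xi\rangle=\tr(S_\xi)$. Let $\gamma_\xi(t)=\exp(t\xi)$, and let $t_c(\xi)\in(0,\infty]$ be the supremum of those $t$ with $d(\gamma_\xi(t),\Sigma)=t$. The polar volume density $\cA(t,\xi)$ is the Jacobian of $(t,\xi)\mapsto\gamma_\xi(t)$ for $0<t<t_c(\xi)$, and is set equal to zero for $t\geq t_c(\xi)$. For continuous $f$,
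\begin{equation}\label{eq:polar}
\int_{T(\Sigma,r)}f=\int_{\hat\nu}\int_0^rf(\gamma_\xi(t))\,\cA(t,\xi)\,dt\,d\xi.
\end{equation}
If $\ell=0$, each fiber of $\hat\nu$ consists of two points and carries the counting measure.

Fix $\xi$ and write $\gamma=\gamma_\xi$. For $0<t<t_c$ let $S(t)$ be the Hessian of $d(\cdot,\Sigma)$, viewed as a symmetric operator on $\dot\gamma(t)^\perp$, and let $h=\tr(S)$. Then $\cA'=h\cA$, and $\cA(t)/t^\ell\to1$ as $t\to0$. In a parallel frame,
\begin{equation}\label{eq:riccati}
S'+S^2=-R(\cdot,\dot\gamma)\dot\gamma,\qquad S(t)=\frac1tP+S_\xi+O(t).
\end{equation}
Here $P$ is the orthogonal projection of $\xi^\perp$ onto $\xi^\perp\cap(T_x\Sigma)^\perp$, and $S_\xi$ is extended by zero to that subspace.

\subsection{The scalar Jacobi equation}\label{sec:scalarsetup}
Given $H,\lambda\in\mathbb R$ and a continuous function $\kappa\geq0$ on $[0,\infty)$, let $J$ and $Y$ be the solutions of
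\begin{equation}\label{eq:jacobi}
f''=(\kappa-H)f
\end{equation}
with
$$J(0)=1,\quad J'(0)=\lambda,\qquad Y(0)=0,\quad Y'(0)=1.$$
We call $(\kappa,H,\lambda)$ the \emph{data}. Suppose that $J>0$ on $[0,t]$. Since $Y'J-YJ'=1$, the quotient $Y/J$ is increasing and $Y>0$ on $(0,t]$. On this interval we put
$$\cB=J^mY^\ell,\qquad\alpha=J'/J,\qquad\beta=Y'/Y,$$
so that
\begin{equation}\label{eq:alphabeta}
\alpha'+\alpha^2=\beta'+\beta^2=\kappa-H,\qquad\beta-\alpha=\frac1{JY}>0.
\end{equation}
For $\kappa=0$ the functions $J$, $Y$, $\cB$ become $j=\cs_H+\lambda\sn_H$, $\sn_H$ and $\cA_{H,\lambda}$.

We use two elementary tools. The first is variation of constants: every solution of \eqref{eq:jacobi} satisfies
\begin{equation}\label{eq:duhamel}
f(t)=f(t_0)\cs_H(t-t_0)+f'(t_0)\sn_H(t-t_0)+\int_{t_0}^t\sn_H(t-s)\kappa(s)f(s)\,ds.
\end{equation}
The second is \emph{Sturm comparison}. If $f_i''=a_if_i$ and $f_i>0$ on $(0,t]$, with $a_1\leq a_2$ and $(f_2'f_1-f_2f_1')(0)\geq0$, then $f_2/f_1$ is nondecreasing. This holds because $(f_2'f_1-f_2f_1')'=(a_2-a_1)f_1f_2$.

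If $H\leq0$ and $\lambda\geq0$, then $J$ and $Y$ are positive on $(0,\infty)$ by convexity. Sturm comparison then gives
\begin{equation}\label{eq:sturm}
\alpha\geq\frac{j'}{j},\qquad\beta\geq\frac{\cs_H}{\sn_H},\qquad J\geq j,\qquad Y\geq\sn_H,\qquad\cB\geq\cA_{H,\lambda}.
\end{equation}

\section{Mean Curvature Comparison}\label{sec:comparison}

We begin by showing that a single equation \eqref{eq:jacobi}, built from $\rho_m$ alone, controls the volume density. For $\kappa=0$ the monotonicity below is due to Pan and Yi \cite[Theorem 1.1]{PY26}, and a Riccati approach to their Jacobian bound appears in \cite{KLR26}. We need a variable lower bound, so we include a proof.

\begin{lemma}[Mean Curvature Comparison]\label{lem:comparison}
Fix $\xi\in\hat\nu$ and $H\in\mathbb R$, and take the data $\kappa=(\rho_m-H)_-\circ\gamma_\xi$ and $\lambda=\langle\eta,\xi\rangle$. Then on $(0,t_c(\xi))$ we have $J>0$ and
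$$h\leq m\alpha+\ell\beta.$$
Consequently $G=\cA/\cB$ is nonincreasing, $G\leq1$, and for $0\leq t_0<t<t_c(\xi)$,
\begin{equation}\label{eq:transfer}
G(t)\int_{t_0}^t\kappa^p\cB\,ds\leq\int_{t_0}^t\kappa^p\cA\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=\phi+\psi$, where $\phi$ is the trace of $S$ over the parallel translate of $T_x\Sigma$ and $\psi$ is the trace over its orthogonal complement in $\dot\gamma^\perp$. By the Cauchy--Schwarz inequality, the corresponding partial traces of $S^2$ are at least $\phi^2/m$ and, if $\ell>0$, $\psi^2/\ell$. Since $\rho_{n-1}\geq\rho_m\geq H-\kappa$, equation \eqref{eq:riccati} gives
\begin{equation}\label{eq:traces}
\phi'+\frac{\phi^2}{m}\leq m(\kappa-H),\qquad h'+\tr(S^2)\leq(n-1)(\kappa-H).
\end{equation}

Put $y=\phi-m\alpha$. As long as $J>0$ we have
$$y'\leq m\alpha^2-\frac{\phi^2}{m}\leq-2\alpha y.$$
Thus $J^2y$ is nonincreasing. It tends to $0$ as $t\to0$ by \eqref{eq:riccati}, so $y\leq0$. At a first zero of $J$ we would have $\alpha\to-\infty$ and hence $\phi\to-\infty$. Therefore $J$ has no zero before $t_c$.

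If $\ell=0$ this proves the bound on $h$. Otherwise put $z=h-m\alpha-\ell\beta$, so that $\psi-\ell\beta=z-y$. By \eqref{eq:traces} and \eqref{eq:alphabeta},
\begin{align*}
z'&\leq\Big(m\alpha^2-\frac{\phi^2}{m}\Big)+\Big(\ell\beta^2-\frac{\psi^2}{\ell}\Big)\\
&\leq-2\alpha y-2\beta(z-y)=-2\beta z+2(\beta-\alpha)y\leq-2\beta z.
\end{align*}
Hence $Y^2z$ is nonincreasing. It tends to $0$ as $t\to0$ because $z=O(1/t)$, so $z\leq0$.

Finally, $(\log G)'=h-m\alpha-\ell\beta\leq0$ and $G\to1$ as $t\to0$. This gives the remaining assertions.
\end{proof}

\section{Density estimates using the scalar Jacobi equation}\label{sec:scalar}

In this section $(\kappa,H,\lambda)$ are arbitrary data as in Section \ref{sec:scalarsetup}. In view of \eqref{eq:transfer}, our task is to bound $\cB(t)$ in terms of $\int_0^t\kappa^p\cB$. We begin with $H\leq0$ and $\lambda\geq0$. The main step is the following product estimate, whose proof we postpone to the end of the section.

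\begin{lemma}\label{lem:product}
Let $H\leq0$ and $\lambda\geq0$, and put $u=\alpha-j'/j\geq0$. Then for all $t>0$,
$$u(t)^p\beta(t)^{p-1}\cB(t)\leq2^p\left(\frac{p-1}{\theta}\right)^{p-1}\int_0^t\kappa^p\cB\,ds.$$
\end{lemma}

For $H\leq0$ put
$$\tn_H=\sn_H/\cs_H,\qquad W_H=\tn_H^{2p-1}\cs_H^{n-1}.$$
The functions $\tn_H$ and $\cs_H$ are nondecreasing, with $\tn_H(r)^2\leq\min\{r^2,|H|^{-1}\}$ and $\cs_H(r)\leq e^{\sqrt{|H|}r}$. Hence
\begin{equation}\label{eq:W}
\int_0^rW_H\,dt\leq\tn_H(r)^{2p-1}\cs_H(r)^{n-2}\sn_H(r)=\tn_H(r)^{2p}\cs_H(r)^{n-1}\leq\omega_H(r)^p.
\end{equation}

\begin{lemma}\label{lem:expanding}
Let $H\leq0$, $\lambda\geq0$ and $t>0$. Then
\begin{equation}\label{eq:expanding}
\cB(t)^{1/p}\leq\cA_{H,\lambda}(t)^{1/p}+C_0\left(W_H(t)\int_0^t\kappa^p\cB\,ds\right)^{1/p}.
\end{equation}
Moreover, if $K(s)=\sn_H(t-s)j(s)/j(t)$, then every continuous $g\geq0$ on $[0,t]$ satisfies
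\begin{equation}\label{eq:linear}
\cA_{H,\lambda}(t)^{1/p}\int_0^tKg\,ds\leq pC_0\left(W_H(t)\int_0^tg^p\cA_{H,\lambda}\,ds\right)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $H$ from the trigonometric functions. Put $F=\cB/\cA_{H,\lambda}$ and $E=\int_0^t\kappa^p\cB\,ds$. By \eqref{eq:alphabeta} and \eqref{eq:sturm},
$$\beta-\frac{\cs}{\sn}=u+\frac1{JY}-\frac1{j\sn}\leq u.$$
Therefore $F'/F=mu+\ell(\beta-\cs/\sn)\leq(n-1)u$. Lemma \ref{lem:product} and the bound $1/\beta\leq\tn$ now give, on $(0,t]$,
$$(F^{1/p})'\leq\frac{n-1}{p}\,u\,\cB^{1/p}\cA_{H,\lambda}^{-1/p}\leq c_0E^{1/p}\tn^{1-\frac1p}\cA_{H,\lambda}^{-1/p},$$
where $c_0$ is the factor in front of the integral in \eqref{eq:C0}. Since $\sn/j$ is increasing, we have
$$\frac{\cA_{H,\lambda}(t)}{\cA_{H,\lambda}(s)}\leq\left(\frac{\sn(t)}{\sn(s)}\right)^{n-1}\qquad(0<s\leq t),$$
and this bound does not involve $\lambda$. Integrating from $0$, where $F\to1$, and multiplying by $\cA_{H,\lambda}(t)^{1/p}$, we obtain
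$$\cB(t)^{1/p}-\cA_{H,\lambda}(t)^{1/p}\leq c_0E^{1/p}\sn(t)^{\frac{n-1}{p}}\int_0^t\tn^{1-\frac np}\cs^{-\frac{n-1}{p}}\,ds.$$
Substitute $x=\tn(s)/\tn(t)$ and use $\tn'=\cs^{-2}=1-|H|\tn^2$. The integral becomes
$$\tn(t)^{2-\frac np}\int_0^1x^{1-\frac np}\big(1-|H|\tn(t)^2x^2\big)^{\frac{n-1}{2p}-1}dx.$$
The last exponent is negative and $|H|\tn(t)^2\leq1$, so the integral in $x$ is at most the one in \eqref{eq:C0}. Since $\sn^{(n-1)/p}\tn^{2-n/p}=W_H^{1/p}$, this proves \eqref{eq:expanding}.

To prove \eqref{eq:linear}, let $\cB_\epsilon$ belong to the data $(\epsilon g,H,\lambda)$. By \eqref{eq:duhamel} and \eqref{eq:sturm},
$$\cB_\epsilon(t)\geq\cA_{H,\lambda}(t)\left(1+\epsilon\int_0^tKg\,ds\right)^m.$$
Insert this in \eqref{eq:expanding}, subtract $\cA_{H,\lambda}(t)^{1/p}$, divide by $\epsilon$ and let $\epsilon\to0$. Since $\cB_\epsilon\to\cA_{H,\lambda}$ uniformly on $[0,t]$, we obtain \eqref{eq:linear} with the constant $pC_0/m\leq pC_0$.
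\end{proof}

If $\lambda<0$ or $H>0$, then $j$ may vanish and $u$ need not stay finite. In these cases we measure the error against the larger model $\cA_{\bar H,\lambda_+}$, where $\bar H=\min\{H,0\}$, while keeping $\cA_{H,\lambda}$ as the leading term.

\begin{lemma}\label{lem:general}
Let $H,\lambda\in\mathbb R$ and suppose that $J>0$ on $[0,t]$. Then
$$\cB(t)\leq\cA_{H,\lambda}(t)+C\left(\cA_{\bar H,\lambda_+}(t)^{1-\frac1p}X+X^p\right),\qquad X=\left(W_{\bar H}(t)\int_0^t\kappa^p\cB\,ds\right)^{1/p}.$$
\end{lemma}

\begin{proof}
Let $\bar J,\bar Y,\bar\cB,\bar j,\bar K$ belong to the data $(\kappa,\bar H,\lambda_+)$, and put $\bar\cA=\cA_{\bar H,\lambda_+}$. By Sturm comparison the quotients $J/\bar J$, $Y/\bar Y$ and $\bar j/\bar J$ are nonincreasing on $(0,t]$, and each tends to $1$ at $0$. So $q=\cB/\bar\cB$ is nonincreasing and $q\leq1$. Since $Y/J$ is increasing and $m\geq1$, for $0<s\leq t$ we have
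\begin{equation}\label{eq:ratios}
\frac{Y(s)}{Y(t)}\leq\frac{J(s)}{J(t)}\leq\frac{q(s)}{q(t)}\frac{\bar J(s)}{\bar J(t)}\leq\frac{q(s)}{q(t)}\frac{\bar j(s)}{\bar j(t)}.
\end{equation}

Suppose first that $\bar\cB(t)>2^p\bar\cA(t)$. Then \eqref{eq:expanding} gives
$$\bar\cB(t)\leq(2C_0)^pW_{\bar H}(t)\int_0^t\kappa^p\bar\cB\,ds.$$
Multiplying by $q(t)$ and using $q(t)\leq q(s)$ yields $\cB(t)\leq(2C_0X)^p$, which suffices. From now on we assume $\bar\cB(t)\leq2^p\bar\cA(t)$.

We claim that
\begin{equation}\label{eq:claim}
1-\frac{\cA_{H,\lambda}(t)}{\cB(t)}\leq(n-1)I,\qquad\text{where }I=\int_0^t\sn_{\bar H}(t-s)\kappa(s)\frac{J(s)}{J(t)}\,ds.
\end{equation}
There are three cases, and in each we use that $\sn_H\leq\sn_{\bar H}$ on $[0,\infty)$.
\begin{enumerate}
\item Suppose $j>0$ on $[0,t]$. Then $\sn_H>0$ on $(0,t]$. Put $a=j(t)/J(t)$ and $b=\sn_H(t)/Y(t)$, both of which are positive. By \eqref{eq:duhamel} with $t_0=0$ and the first inequality in \eqref{eq:ratios}, the numbers $1-a$ and $1-b$ lie in $[0,I]$. Hence $1-a^mb^\ell\leq m(1-a)+\ell(1-b)\leq(n-1)I$.
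\item Suppose $j(t)\leq0$. Then \eqref{eq:duhamel} with $t_0=0$ gives $J(t)\leq IJ(t)$, so $I\geq1$.
\item Otherwise $j$ changes sign at least twice in $(0,t)$, which forces $H>0$ and $t>\pi/\sqrt H$. Then \eqref{eq:duhamel} with $t_0=t-\pi/\sqrt H$ gives $J(t)\leq-J(t_0)+IJ(t)$, and again $I\geq1$.
\end{enumerate}
This proves \eqref{eq:claim}. Combining it with \eqref{eq:ratios}, we find
$$\cB(t)-\cA_{H,\lambda}(t)\leq(n-1)\bar\cB(t)\int_0^t\bar K\kappa q\,ds\leq2^p(n-1)\bar\cA(t)\int_0^t\bar K\kappa q\,ds.$$
Now apply \eqref{eq:linear} for $(\bar H,\lambda_+)$ with $g=\kappa q$. Since $q^p\bar\cA\leq q\bar\cB=\cB$, the right hand side is at most $2^p(n-1)pC_0\,\bar\cA(t)^{1-1/p}X$.
\end{proof}

For $H>0$ the error in Lemma \ref{lem:general} grows with $t$. The next lemma is used instead for large $t$.

\begin{lemma}\label{lem:tail}
Let $H=1$ and $t>2\pi$, and suppose that $J>0$ on $[0,t]$. Then
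$$\cB(t)\leq C\int_{t-2\pi}^t\kappa^p\cB\,ds.$$
\end{lemma}

\begin{proof}
Put $t_0=t-2\pi$, $\tilde\kappa(s)=\kappa(t_0+s)$ and $\sigma=\beta(t_0)_+$. Let $Z$ solve $Z''=\tilde\kappa Z$ with $Z(0)=1$ and $Z'(0)=\sigma$. The quotient $\cB/Y^{n-1}=(J/Y)^m$ is nonincreasing, and so is $Y(t_0+s)/Z(s)$ by Sturm comparison. Thus $\cB(t_0+s)/Z(s)^{n-1}$ is nonincreasing on $[0,2\pi]$, and it is enough to prove
\begin{equation}\label{eq:tail}
Z(2\pi)^{n-1}\leq CE,\qquad\text{where }E=\int_0^{2\pi}\tilde\kappa^pZ^{n-1}ds.
\end{equation}

Since $p>\max\{n/2,1\}$, we may use Lemma \ref{lem:expanding} with $n-1$ in place of $m$ and with the data $(\tilde\kappa,0,\sigma)$. Put $A=(1+2\pi\sigma)^{n-1}$. Using $Z(s)\geq1+\sigma s$, the two parts of that lemma give
\begin{equation}\label{eq:tail2}
Z(2\pi)^{\frac{n-1}{p}}\leq A^{1/p}+CE^{1/p},\qquad A^{1/p}\int_0^{2\pi}K\tilde\kappa\,ds\leq CE^{1/p}.
\end{equation}
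With $f(s)=\sin(s/2)$, the kernel satisfies
$$K(s)=(2\pi-s)\frac{1+\sigma s}{1+2\pi\sigma}\geq\frac{s(2\pi-s)}{2\pi}\geq\frac{\min\{s,2\pi-s\}}{2}\geq f(s)^2.$$
Writing $\tilde\beta(s)=\beta(t_0+s)$, we have $\tilde\kappa=1+\tilde\beta'+\tilde\beta^2$. An integration by parts therefore gives
$$\int_0^{2\pi}K\tilde\kappa\,ds\geq\int_0^{2\pi}f^2\tilde\kappa\,ds=\int_0^{2\pi}\big(f^2-(f')^2+(f'-\tilde\beta f)^2\big)\,ds\geq\frac{3\pi}{4}.$$
Together with \eqref{eq:tail2} this proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:product}]
Put $\mu=j'/j$. From $\cs_H^2-|H|\sn_H^2=1$ we get
$$\mu-|H|\tn_H=\frac{\lambda}{j\cs_H}\geq0.$$
With \eqref{eq:alphabeta} and \eqref{eq:sturm} this shows that
$$\mu\geq0,\qquad0\leq u\leq\alpha\leq\beta,\qquad|H|\leq\mu\beta.$$
Since $\mu'+\mu^2=|H|$, it follows from \eqref{eq:alphabeta} that
$$u'=\kappa-(\alpha+\mu)u,\qquad\beta'\leq\kappa+\mu\beta-\beta^2.$$
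Let $\Phi=u^p\beta^{p-1}\cB$, which is $C^1$ on $(0,\infty)$ because $p>1$. Using $\cB'=(m\alpha+\ell\beta)\cB$ we compute
\begin{align*}
\Phi'&=u^{p-1}\beta^{p-2}\cB\,\big[p\beta u'+(p-1)u\beta'+u\beta(m\alpha+\ell\beta)\big]\\
&\leq u^{p-1}\beta^{p-2}\cB\,\Big[\kappa\big(p\beta+(p-1)u\big)-u\beta\big((p-m)\alpha+(p-1-\ell)\beta+\mu\big)\Big].
\end{align*}
The expression $(p-m)\alpha+(p-1-\ell)\beta$ is affine in $\alpha\in[0,\beta]$. It equals $(p-n+m)\beta$ at $\alpha=0$ and $(2p-n)\beta$ at $\alpha=\beta$, so it is at least $\theta\beta$. These two endpoints are the source of the two conditions on $p$. We conclude that
$$\Phi'\leq\big[(2p-1)\kappa(u\beta)^{p-1}-\theta(u\beta)^p\big]\cB.$$
For $a\geq0$, the maximum of $ax^{p-1}-\theta x^p$ over $x\geq0$ is $(a/p)^p((p-1)/\theta)^{p-1}$. Hence
$$\Phi'\leq2^p\left(\frac{p-1}{\theta}\right)^{p-1}\kappa^p\cB.$$
As $t\to0$ we have $u=O(t)$, $\beta=O(1/t)$ and $\cB=O(1)$, so $\Phi\to0$. Integrating proves the lemma.
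\end{proof}

\section{Volume estimates using integral $m$-Ricci bounds}\label{sec:volume}

We now integrate these estimates over $\hat\nu$. For each $\xi$ we use the data of Lemma \ref{lem:comparison}; in particular $\lambda=\langle\eta,\xi\rangle$. Write $V(r)=\vol(T(\Sigma,r))$, $V_H(r)=V_H(\Sigma,r)$ and $E_r(\xi)=\int_0^r\kappa^p\cA\,dt$. By \eqref{eq:polar},
\begin{equation}\label{eq:energy}
\int_{\hat\nu}E_r(\xi)\,d\xi=\norm{(\rho_m-H)_-}_{p,r}^p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is scale invariant, so we may assume that $H\leq0$ or $H=1$. Let $0<t<\min\{r,t_c(\xi)\}$, and multiply the inequality of Lemma \ref{lem:general} by $G(t)$. Using $G\leq G^{1/p}\leq1$ and \eqref{eq:transfer}, we get
$$\cA(t,\xi)\leq\cA_{H,\lambda}(t)+C\cA_{\bar H,\lambda_+}(t)^{1-\frac1p}\big(W_{\bar H}(t)E_r(\xi)\big)^{\frac1p}+CW_{\bar H}(t)E_r(\xi).$$
This also holds for $t_c(\xi)\leq t\leq r$, where the left hand side vanishes. Integrate over $(0,r)\times\hat\nu$ and apply H\"older's inequality to the middle term. By \eqref{eq:W} and \eqref{eq:energy},
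\begin{equation}\label{eq:integrated}
V(r)\leq V_H(r)+C\big(\bar V(r)^{1-\frac1p}N+N^p\big),
\end{equation}
where
$$\bar V(r)=\int_{\hat\nu}\int_0^r\cA_{\bar H,\lambda_+}\,dt\,d\xi,\qquad N=\omega_{\bar H}(r)\norm{(\rho_m-H)_-}_{p,r}.$$

Next we compare $\bar V$ with $V_H$. Let $\hat\nu_+\subset\hat\nu$ be the set where $\lambda\geq0$. The map $\xi\mapsto-\xi$ preserves the measure and sends the complement of $\hat\nu_+$ into $\hat\nu_+$. Since $\cA_{\bar H,0}\leq\cA_{\bar H,\lambda}$ for $\lambda\geq0$, it follows that
$$\bar V(r)\leq2\int_{\hat\nu_+}\int_0^r\cA_{\bar H,\lambda}\,dt\,d\xi.$$
If $H\leq0$, the right hand side is at most $2V_H(r)$. If $H=1$ and $r\leq2\pi$, then $\cos t\geq1/2$ and $\sin t\geq t/2$ on $[0,r/6]$, so for $\lambda\geq0$
$$\int_0^r\cA_{0,\lambda}\,dt\leq6^n\int_0^{r/6}\cA_{0,\lambda}\,dt\leq12^n\int_0^r\cA_{1,\lambda}\,dt.$$
In both cases $\bar V(r)\leq CV_H(r)$ and $\omega_{\bar H}(r)\leq4\pi^2\omega_H(r)$.

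For $a,b\geq0$, averaging the inequalities $(a+b)^p\geq a^p+a^{p-1}b$ and $(a+b)^p\geq a^p+b^p$ gives
$$(a+b)^p\geq a^p+\tfrac12(a^{p-1}b+b^p).$$
Taking $a=V_H(r)^{1/p}$ and $b$ a large multiple of $N$, we see that \eqref{eq:integrated} implies $V(r)^{1/p}\leq V_H(r)^{1/p}+CN$. This proves \eqref{eq:main} in these two cases.

It remains to treat $H=1$ and $r>2\pi$. Lemma \ref{lem:tail} and \eqref{eq:transfer} give $\cA(t,\xi)\leq C\int_{t-2\pi}^t\kappa^p\cA\,ds$ for all $t>2\pi$. By Fubini's theorem and \eqref{eq:energy},
$$V(r)\leq V(2\pi)+C\norm{(\rho_m-1)_-}_{p,r}^p.$$
Take $p$-th roots and apply the case $r=2\pi$. Since $V_1(2\pi)\leq V_1(r)$ and $\omega_1(2\pi)=\omega_1(r)=1$, we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Here $\lambda=0$ for every $\xi$. Put $Q=\cA/\cA_{H,0}$ and let $0<s\leq t\leq R$. If $t<t_c(\xi)$, then $G(t)\leq G(s)\leq Q(s,\xi)$ by \eqref{eq:sturm}. Multiplying \eqref{eq:expanding} by $(G(t)/\cA_{H,0}(t))^{1/p}$ and using \eqref{eq:transfer}, we get
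\begin{equation}\label{eq:Q}
Q(t,\xi)^{1/p}\leq Q(s,\xi)^{1/p}+C_0\left(\frac{W_H(t)E_R(\xi)}{\cA_{H,0}(t)}\right)^{1/p}.
\end{equation}
This is trivially true for $t\geq t_c(\xi)$ as well.

Choose $s=s(t)$ so that $V_H(s)/V_H(r)=V_H(t)/V_H(R)$. This defines an increasing bijection from $(0,R]$ to $(0,r]$ with $s(t)\leq t$ and
$$\frac{\cA_{H,0}(s)\,ds}{V_H(r)}=\frac{\cA_{H,0}(t)\,dt}{V_H(R)}.$$
Take $L^p$ norms in \eqref{eq:Q} with respect to the measure $V_H(R)^{-1}\cA_{H,0}(t)\,dt\,d\xi$ on $(0,R]\times\hat\nu$. The two terms involving $Q$ have norms $(V(R)/V_H(R))^{1/p}$ and $(V(r)/V_H(r))^{1/p}$. The last term is estimated by \eqref{eq:W} and \eqref{eq:energy}, and Minkowski's inequality finishes the proof.
\end{proof}

We close the section with the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:cheeger}]
Put $a=\sqrt{|H|}D$. On $[0,D]$ we have $\cs_H\leq e^a$ and $\sn_H\leq De^a$, so
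$$V_H(D)\leq\vol(\mathbb S^\ell)\,e^{(n-1)a}D^{n-m}\int_\Sigma(1+D|\eta|)^m.$$
Choose $\epsilon$ so that $Ce^{(n-1)a/p}\epsilon=1/2$, where $C$ is the constant in \eqref{eq:main}. Since $T(\Sigma,D)=M$, Theorem \ref{thm:main} gives $\vol(M)\leq2^pV_H(D)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:willmore}]
Let $H=1$ and $r\geq\pi$. Over a point of $\Sigma$, the map $(t,\xi)\mapsto w=(\cos t,\xi\sin t)$, $0<t<\pi$, gives polar coordinates on $\mathbb S^{n-m}$. The contribution of this fiber to $V_1(r)$ is
$$\int_{\mathbb S^{n-m}}\langle w,(1,\eta)\rangle_+^m\,dw=(1+|\eta|^2)^{m/2}\vol(\mathbb S^\ell)\int_0^{\pi/2}\cos^mt\,\sin^\ell t\,dt,$$
which equals $(1+|\eta|^2)^{m/2}\vol(\mathbb S^n)/\vol(\mathbb S^m)$. Letting $r\to\infty$ in \eqref{eq:main} gives the first inequality.

For $H=-1$ we have $\cA_{-1,\lambda}(t)/\sinh^{n-1}t=(\coth t+\lambda)_+^m$, which tends to $(1+\lambda)_+^m$ uniformly on $\hat\nu$. Moreover $\omega_{-1}(r)^p\leq C\int_0^r\sinh^{n-1}t\,dt$ for $r\geq1$. Divide \eqref{eq:main} by the $p$-th root of this integral and let $r\to\infty$.
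\end{proof}

\section{Examples at the critical exponents}\label{sec:examples}

We now prove Theorem \ref{thm:sharp}. Both families of examples are conformal deformations of the flat torus $(\mathbb R^n/10\mathbb Z^n,g_0)$ by logarithmic cutoff functions. The first is in the spirit of the known examples for $p\leq n/2$ in \cite{G88,A07}. The volumes will converge to that of $g_0$, so by H\"older's inequality it suffices to treat $p=\max\{n/2,n-m\}$. As $n\geq3$, either $p=n/2$ or $p=n-m\geq2$.

\subsection{The exponent $n/2$}
On the unit ball write $s=\log|x|$, so that $g_0=e^{2s}(ds^2+g_{\mathbb S^{n-1}})$. Fix a smooth function $\zeta:\mathbb R\to[0,1]$ supported in $(-3,-1)$ with $\zeta(-2)=1$. Put
$$f_i(s)=s+\int_s^0\zeta(\tau/i)\,d\tau,\qquad g_i=e^{2f_i(s)}(ds^2+g_{\mathbb S^{n-1}}).$$
Then $g_i=g_0$ for $s\geq-i$, and $g_i$ is a constant multiple of $g_0$ for $s\leq-3i$. So $g_i$ extends to a smooth metric on the torus.

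Since $0\leq f_i'\leq1$, we have $f_i\leq-i$ on $[-3i,-i]$ and $f_i(s)\leq s+2i$ for $s\leq-3i$. The modified ball $\{s\leq-i\}$ therefore has $g_i$-radius at most $(2i+1)e^{-i}$ and volume at most $\vol(\mathbb S^{n-1})(2i+1)e^{-ni}$. Hence the diameters stay bounded and the volumes converge to that of $g_0$.

The sectional curvatures of this warped product lie between the radial curvature $-e^{-2f_i}f_i''$ and the tangential curvature $e^{-2f_i}(1-(f_i')^2)\geq0$. Thus
$$\int(\rho_1)_-^{n/2}\,dvol_{g_i}\leq\vol(\mathbb S^{n-1})\int|f_i''|^{n/2}ds=i^{1-n/2}\vol(\mathbb S^{n-1})\int|\zeta'|^{n/2}ds\to0.$$
Finally $f_i'(-2i)=0$, so $\{s=-2i\}$ is a totally geodesic round sphere of radius at most $e^{-i}$. We take $\Sigma_i$ to be a great $m$-sphere in it.

\subsection{The exponent $n-m\geq2$}
Fix $0<a<1$ and let $\Sigma\subset\mathbb R^{m+1}\subset\mathbb R^n$ be the $m$-sphere of radius $a$ about the origin. Put $L=\log(a/|x|)$. The metric $e^{2L}g_0$ is a round cylinder, and $\Sigma$ is a great sphere in one of its cross sections. So $\Sigma$ is totally geodesic for this metric.

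Let $d$ be the Euclidean distance to $\Sigma$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For large $i$ put
$$f_i=\chi\left(\frac{\log(1/d)}{i}\right)L,\qquad g_i=e^{2f_i}g_0.$$
The function $f_i$ is smooth, vanishes where $d\geq e^{-i}$, and equals $L$ where $d\leq e^{-2i}$. In particular $\Sigma$ is totally geodesic for $g_i$, with volume $a^m\vol(\mathbb S^m)$.

In what follows $C$ may depend on $a$ but not on $i$. Near $\Sigma$ we have $|L|\leq Cd$, $|\nabla L|+|\nabla^2L|\leq C$ and $|\nabla^2d|\leq C/d$. It follows that
$$|f_i|\leq Ce^{-i},\qquad|\nabla f_i|\leq C,\qquad|\nabla^2f_i|\leq C+\frac{C}{i\,d}\,\mathbf 1_{\{d\geq e^{-2i}\}}.$$
Thus $g_i\to g_0$ uniformly, so the diameters and volumes converge. The sectional curvatures of $g_i$ are bounded in absolute value by $C(|\nabla^2f_i|+|\nabla f_i|^2)$. Integrating in polar coordinates around $\Sigma$, with $p=n-m$, gives
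$$\int(\rho_1)_-^p\,dvol_{g_i}\leq Ce^{-pi}+\frac{C}{i^p}\int_{e^{-2i}}^{e^{-i}}\frac{dt}{t}=Ce^{-pi}+Ci^{1-p}\to0.$$
Letting $a\to0$, with $i$ chosen sufficiently large for each $a$, produces the required sequence.

For either family let $D$ bound the diameters, and let $H\leq0$. Then $(\rho_m-H)_-\leq(\rho_1)_-$, and $V_H(\Sigma_i,D)$ is a fixed multiple of $\vol(\Sigma_i)$. So for $r=D$ the right hand side of \eqref{eq:main} tends to zero, while the left hand side does not. This completes the proof of Theorem \ref{thm:sharp}. \qed

\begin{thebibliography}{99}

\bibitem{A07} E. Aubry, \emph{Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 675--695.

\bibitem{C20} Y. K. Chahine, \emph{Volume estimates for tubes around submanifolds using integral curvature bounds}, J. Geom. Anal. \textbf{30} (2020). Numbering as in arXiv:1810.01935.

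\bibitem{G88} S. Gallot, \emph{Isoperimetric inequalities based on integral norms of Ricci curvature}, Ast\'erisque \textbf{157--158} (1988), 191--216.

\bibitem{G04} A. Gray, \emph{Tubes}, second ed., Progress in Mathematics, vol. 221, Birkh\"auser, Basel, 2004.

\bibitem{HK78} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{KLR26} K.-K. Kwong, J. Lee, and F. Ricci, \emph{Jacobian estimates and geometric inequalities under intermediate Ricci curvature}, arXiv:2609.13690 (2026).

\bibitem{L25} J. Lee, \emph{A Willmore-type inequality for hypersurfaces with asymptotic or integral Ricci curvature bounds}, arXiv:2508.20298 (2025).

\bibitem{PY26} S. Pan and C. Yi, \emph{A comparison theorem with applications to sharp geometric inequalities for submanifolds}, arXiv:2605.06074 (2026).

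\bibitem{PSW97} P. Petersen, S. D. Shteingold, and G. Wei, \emph{Comparison geometry with integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997), 1011--1030.

\bibitem{PS98} P. Petersen and C. Sprouse, \emph{Integral curvature bounds, distance estimates and applications}, J. Differential Geom. \textbf{50} (1998), 269--298.

\bibitem{PW97} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997), 1031--1045.

\end{thebibliography}

\end{document}
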